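\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\BSut}{\mathbf{BSut}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Presenting the cobordism category by counting births}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Juh\'asz's presentation of the oriented cobordism
category by diffeomorphisms and surgeries, and of its variants for non-empty,
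connected, and sutured manifolds. To a Morse function we assign a word in the
generators, which is constant along paths of Morse functions. Every birth of
critical points is the insertion of a standard plug, and a count of critical
points shows that plugs do not change the word. The argument needs neither
parameterized Cerf decompositions nor Cerf's theory of elementary paths. It also
shows that the diffeomorphism in the cancelation relation may be any one that
represents the correct cobordism.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \ge 0$ and put $m = n+1$. The categories $\Man_n$ and $\Cob_n$ both have
closed oriented $n$-manifolds as objects. The morphisms of $\Man_n$ are the
orientation preserving diffeomorphisms. Those of $\Cob_n$ are the oriented
$m$-dimensional cobordisms, up to diffeomorphism relative to the boundary.
Three variants will also concern us. In $\Cob_n'$, objects are non-empty and
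every component of a cobordism meets both ends. For $n \ge 2$, restricting further to
connected objects gives $\Cob_n^0$. In $\BSut'$, the objects are balanced sutured
3-manifolds and the morphisms are the special cobordisms of
\cite[Definition~5.1]{Sutured}. We understand these to have no closed
components, and to carry a product structure along the boundary that is
preserved by equivalences.

An $m$-dimensional TQFT is a symmetric monoidal functor out of $\Cob_n$, so a
presentation of $\Cob_n$ is a recipe for constructing TQFTs.
Juh\'asz~\cite[Theorem~1.7]{Juhasz} found such a presentation in every
dimension, and based his classification of (2+1)-dimensional TQFTs on it. It has since been
used to construct string-net and skein theories~\cite{Bartlett, CGHP}.
The purpose of this paper is to give a simpler proof of the presentation.
We begin with its statement.

\begin{defn}
Let $k + l = m$. A \emph{framed sphere of index $k$} in an oriented
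$n$-manifold $M$ is an orientation reversing embedding
$\Sp \colon S^{k-1} \times D^l \hookrightarrow M$; for $k = 0$ this is the empty map. Its
\emph{attaching sphere} is $a(\Sp) = \Sp(S^{k-1} \times \{0\})$. The surgered
manifold $M(\Sp)$ is glued from $M \setminus a(\Sp)$ and $D^k \times S^{l-1}$ by
\begin{equation} \label{eqn:glue}
\Sp(u, rw) \sim (ru, w), \qquad u \in S^{k-1}, \ w \in S^{l-1}, \ 0 < r \le 1.
\end{equation}
It contains the \emph{belt sphere} $b(\Sp) = \{0\} \times S^{l-1}$. The trace of
the surgery is a cobordism $W(\Sp)$ from $M$ to $M(\Sp)$; see
Section~\ref{sec:slabs}. We also allow the trivial surgery $\Sp = \emptyset$,
whose trace is $M \times I$.

For $k, l \ge 1$, let $\iota$ be the involution of $\R^k \times \R^l$ that negates the
first coordinate of each factor, and put $\overline{\Sp} = \Sp \circ \iota$. We
identify $M(\overline{\Sp})$ with $M(\Sp)$ by the identity on
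$M \setminus a(\Sp)$ and by $\iota$ on $D^k \times S^{l-1}$.
\end{defn}

A diffeomorphism $d \colon M \to M'$ has a mapping cylinder $c_d$, and induces a
diffeomorphism $d^\Sp \colon M(\Sp) \to M'(d \circ \Sp)$. We call
$(\Sp, \Sp')$ a \emph{canceling pair} if $\Sp'$ is a framed sphere in $M(\Sp)$,
of index one more than $\Sp$, and $a(\Sp')$ meets $b(\Sp)$ transversely in a
single point. The composite of the two traces is then a product
\cite[Theorem~5.4]{Milnor}. For each canceling pair, choose \emph{any}
diffeomorphism $\varphi \colon M \to M(\Sp)(\Sp')$ such that
\begin{equation} \label{eqn:phi}
c_\varphi = W(\Sp') \circ W(\Sp) \quad \text{in } \Cob_n.
\end{equation}

\begin{defn} \label{def:P}
The category $\cP_n$ has the same objects as $\Cob_n$. It is generated by the
orientation preserving diffeomorphisms and by arrows
$e_\Sp \colon M \to M(\Sp)$, one for each framed sphere, subject to the
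following relations.
\begin{enumerate}
\item[(R1)] Diffeomorphisms compose as in $\Man_n$. Those isotopic to the
identity, and the arrows $e_\emptyset$, are identity morphisms.
\item[(R2)] $e_{d \circ \Sp} \circ d = d^\Sp \circ e_\Sp$.
\item[(R3)] $e_{\Sp'} \circ e_\Sp = e_\Sp \circ e_{\Sp'}$ if $\Sp$ and $\Sp'$
are disjoint. The two targets are identified by matching the pieces glued in by
the same surgery, also when both indices are zero.
\item[(R4)] $e_{\Sp'} \circ e_\Sp = \varphi$ for each canceling pair.
\item[(R5)] $e_{\overline{\Sp}} = e_\Sp$.
\end{enumerate}
The categories $\cP_n'$, $\cP_n^0$, and $\cP^s$ have the objects of $\Cob_n'$,
$\Cob_n^0$, and $\BSut'$, respectively. They are generated by the diffeomorphisms
and the surgeries of index different from $0$ and $m$ between these objects,
subject to those relations that involve only these generators. In $\cP^s$, we have $n = 3$,
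framed spheres lie in the interior, and isotopies fix the boundary.
\end{defn}

The assignments $d \mapsto c_d$ and $e_\Sp \mapsto W(\Sp)$ define a functor
$c \colon \cP_n \to \Cob_n$. Indeed, (R4) is respected by \eqref{eqn:phi}, and
(R1), (R2), (R3), (R5) by the evident diffeomorphisms of cylinders with handles attached.
Disjoint union makes $\cP_n$ symmetric monoidal, the interchange
law being given by (R2) and (R3), and $c$ preserves this structure.

\begin{thm} \label{thm:main}
For every choice of the diffeomorphisms $\varphi$, the functor
$c \colon \cP_n \to \Cob_n$ is an isomorphism of symmetric monoidal categories.
The corresponding functors $\cP_n' \to \Cob_n'$, $\cP_n^0 \to \Cob_n^0$, and
$\cP^s \to \BSut'$ are isomorphisms as well, and preserve disjoint unions where
these are defined.
\end{thm}

Juh\'asz's theorem is the case where $\varphi$ is the particular diffeomorphism
constructed in \cite[Definition~2.17]{Juhasz}. The hypothesis $n \ge 2$ for
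$\Cob_n^0$, which appears in \cite[Theorem~1.8]{Juhasz}, is necessary, since an oriented
surgery of index one disconnects a circle. As a formal consequence we recover
the criterion \cite[Theorem~1.8]{Juhasz} for constructing TQFTs.

\begin{cor} \label{cor:TQFT}
A functor $F \colon \Man_n \to \mathcal{C}$ and morphisms
$F_{M,\Sp} \colon F(M) \to F(M(\Sp))$ extend to a functor on $\Cob_n$, with
$F(c_d) = F(d)$ and $F(W(\Sp)) = F_{M,\Sp}$, if and only if they satisfy
{\rm (R1)--(R5)}. The extension is unique.

Suppose $\mathcal{C}$ is symmetric monoidal. Then comparison maps
$\Phi_{M,N} \colon F(M) \otimes F(N) \to F(M \sqcup N)$ make the extension a
TQFT if and only if they make $F$ symmetric monoidal on $\Man_n$ and
\[
F_{M \sqcup N, \Sp} \circ \Phi_{M,N} =
\Phi_{M(\Sp),N} \circ (F_{M,\Sp} \otimes \Id_{F(N)})
\]
for every framed sphere $\Sp$ in $M$. The analogous statements hold for the
three variants.
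\end{cor}

The proof in \cite{Juhasz} refines the work of Gay, Wehrheim, and
Woodward~\cite{GWW}. It sets up a correspondence between Morse data and
parameterized Cerf decompositions, connects any two Morse data by five kinds of
moves, and translates each move into relations. Crossings and cancelations are
put into the form of Cerf's elementary paths~\cite{Cerf}, and his uniqueness
theorem for these is used both to define $\varphi$ and to recognize it.
Ha\"ioun's extension to cobordisms with corners~\cite{Haioun} takes the same
route.

We construct the inverse of $c$ directly, by assigning a morphism $Z(f)$ of
$\cP_n$ to every Morse function $f$. Two ideas account for the simplification.
First, critical values are allowed to coincide. A crossing is then not an
event at all, and one application of isotopy extension shows that $Z$ is
constant along paths of Morse functions. Second, we never compute the effect of
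a birth. It multiplies $Z$ by a diffeomorphism $\theta$ that depends only on the
index and the component in which it occurs. Between two functions without
critical points, births and deaths of each kind are equally numerous, so these
factors cancel. Hence pseudo-isotopic diffeomorphisms agree in $\cP_n$. As
$\theta$ is itself pseudo-isotopic to the identity, it is trivial.

The model of a handle and the passage from critical points to framed spheres
come from Milnor~\cite[Section~3]{Milnor}. The role of (R5) in comparing Morse
charts is taken from~\cite{Juhasz}. That a birth can be moved around is Cerf's
principle of uniqueness of births; Lemmas~\ref{lem:birth} and~\ref{lem:move} are
versions of it, close to those in Laudenbach~\cite[Section~2]{Laudenbach}. We
have not seen the counting argument of Proposition~\ref{prop:pseudo} elsewhere.

For $\Cob_n$, we use basic Morse theory, isotopy extension, and the classical
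description of a generic path of functions (Theorem~\ref{thm:generic}). For the
variants we also quote the elimination of local extrema from such a path
(Theorem~\ref{thm:GK}). The proof in \cite{Juhasz} quotes both of these facts too.

\subsection*{Organization}
Section~\ref{sec:Z} defines $Z(f)$, and Section~\ref{sec:births} shows that it
depends only on the cobordism. Theorem~\ref{thm:main} and
Corollary~\ref{cor:TQFT} are proved in Section~\ref{sec:proof}.

\section{The morphism of a Morse function} \label{sec:Z}

We identify the ends of a cobordism $W$ from $M$ to $M'$ with $M$ and $M'$.
A \emph{function on $W$} is a smooth map $f \colon W \to [a,b]$ with
$f^{-1}(a) = M$, $f^{-1}(b) = M'$, and no critical points on the boundary;
usually $[a,b] = I = [0,1]$. It is \emph{Morse} if its critical points are
non-degenerate. \emph{Its critical values need not be distinct.}
Regular levels are oriented as boundaries of sublevel sets.

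\subsection{Traces and simple slabs} \label{sec:slabs}

On $\R^k \times \R^l$, consider the function $Q(x,y) = |y|^2 - |x|^2$ and the
vector field $(-x,y)$. A trajectory that enters $D^k \times D^l$ at $(u,rw)$, with $r > 0$,
leaves it at $(ru,w)$. This explains the gluing \eqref{eqn:glue}.

We smooth the trace as in \cite[Theorem~3.12]{Milnor}. Let
$L = \{\, |Q| \le 2, \ |x||y| \le 1 \,\}$. Then $W(\Sp)$ is glued from $L$ and
$(M \setminus a(\Sp)) \times [-2,2]$ by identifying $(\Sp(u,rw),t)$ with the
point where $Q = t$ on the trajectory through $(u,rw)$. Following trajectories
to the faces $S^{k-1} \times D^l$ and $D^k \times S^{l-1}$ identifies its ends
with $M$ and $M(\Sp)$. The functions $t$ and $Q$ glue to a Morse function on
$W(\Sp)$, which we call \emph{standard}.

\begin{defn}
A \emph{flow datum} for a Morse function $f$ consists of
\begin{itemize}
\item for each critical point $p$, a germ of a positively oriented chart
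$\kappa_p \colon (\R^k \times \R^l, 0) \to (W,p)$ with
$f \circ \kappa_p = f(p) + Q$, and
\item a vector field $v$ that is $(-x,y)$ in these charts, and satisfies
$v(f) > 0$ at all regular points.
\end{itemize}
A \emph{slab} is a cobordism $V = f^{-1}([a,b])$, where $a < b$ are regular
values. It is \emph{simple} if no trajectory of $v$ in $V$ joins two critical
points.
\end{defn}

Flow data exist by the Morse lemma and a partition of unity. A slab with at most
one critical value is simple.

Let $V$ be a simple slab from $N$ to $N'$. For each critical point $p \in V$,
consider the \emph{handle}
\[
h_p \colon D^k \times D^l \to \Int V, \qquad h_p(\xi) = \kappa_p(\eps \xi).
\]
As $\eps \to 0$, the union of the trajectories in $V$ that meet this handle
shrinks to the union of the stable and unstable disks of $p$. These compact
sets are disjoint for distinct $p$. So we may take $\eps$ so small that
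\begin{equation} \label{eqn:small}
\text{no trajectory in $V$ meets two different handles.}
\end{equation}
No trajectory returns to a handle, because $f \le f(p)$ where it enters and
$f \ge f(p)$ where it leaves. Hence the face $h_p(S^{k-1} \times D^l)$ flows
down to a framed sphere $\Sp_p$ in $N$, and these framed spheres are disjoint.
Write $\Sp$ for their collection. By (R3), the composite
$e_\Sp \colon N \to N(\Sp)$ of the corresponding surgeries does not depend on
their order.

Flowing up to $N'$ from the complement of the attaching spheres in $N$, and from
the faces $h_p(D^k \times S^{l-1})$, gives maps that agree under
\eqref{eqn:glue}. They form an orientation preserving diffeomorphism
$d \colon N(\Sp) \to N'$. We set
\[
Z(V) = d \circ e_\Sp \in \cP_n(N,N').
\]

\begin{lem} \label{lem:deform}
Let $f_t$ be a smooth family of Morse functions, with flow data and radii $\eps_t$ that depend
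smoothly on $t$. Suppose that $V_t = f_t^{-1}([a,b])$ is a simple slab
satisfying \eqref{eqn:small} for $t = 0$. Then the same holds for small $|t|$, and
\[
Z(V_t) \circ \alpha_t = \alpha_t' \circ Z(V_0)
\]
for any smooth families of diffeomorphisms $\alpha_t \colon N_0 \to N_t$ and
$\alpha'_t \colon N'_0 \to N'_t$ between the ends with $\alpha_0 = \Id$ and $\alpha_0' = \Id$.
In particular, $Z(V)$ is independent of~$\eps$.
\end{lem}

\begin{proof}
Condition \eqref{eqn:small} says that the compact faces
$h_p(S^{k-1} \times D^l)$ flow down to the bottom without meeting another
handle. This is an open condition, and it implies simplicity. The framed
spheres $\Sp_t$ vary smoothly, so isotopy extension gives a smooth family of diffeomorphisms
$g_t \colon N_0 \to N_t$ with $g_0 = \Id$ and $g_t \circ \Sp_0 = \Sp_t$. Then
\[
g_t' = d_t \circ g_t^{\Sp_0} \circ d_0^{-1} \colon N_0' \to N_t'
\]
is also a smooth family starting at the identity. Thus $g_t$ is isotopic to
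$\alpha_t$, and $g_t'$ to $\alpha_t'$. By (R1) and (R2),
\[
Z(V_t) \circ \alpha_t = d_t \circ e_{\Sp_t} \circ g_t
= d_t \circ g_t^{\Sp_0} \circ e_{\Sp_0} = \alpha_t' \circ Z(V_0). \qedhere
\]
\end{proof}

\begin{lem} \label{lem:cut}
If a regular level cuts a simple slab $V$ into a lower slab $V_1$ and an upper
slab $V_2$, then $Z(V) = Z(V_2) \circ Z(V_1)$.
\end{lem}

\begin{proof}
Use the same small $\eps$ for all three slabs. Write $\Sp = \Sp_1 \cup \Sp_2$,
according to which slab contains the critical point. The framed spheres of
$V_2$ are $d_1 \circ \Sp_2$. Moreover $d = d_2 \circ d_1^{\Sp_2}$, because both
sides follow the same trajectories. By (R2),
\[
Z(V_2) \circ Z(V_1) = d_2 \circ e_{d_1 \circ \Sp_2} \circ d_1 \circ e_{\Sp_1}
= d_2 \circ d_1^{\Sp_2} \circ e_{\Sp_2} \circ e_{\Sp_1} = Z(V). \qedhere
\]
\end{proof}

\subsection{Invariance along paths of Morse functions}

Given a Morse function $f$ on $W$ with a flow datum, cut $W$ into simple slabs
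$V_1, \dots, V_s$, and set
\[
Z(f) = Z(V_s) \circ \dots \circ Z(V_1) \in \cP_n(M,M').
\]
Applying Lemma~\ref{lem:cut} to a common refinement shows that this is
independent of the cuts.

\begin{prop} \label{prop:Z}
The morphism $Z(f)$ has the following properties.
\begin{enumerate}
\item \label{it:path} It does not depend on the flow datum, and is constant
along smooth paths of Morse functions on $W$.
\item \label{it:nat} It is unchanged by increasing affine maps of the range. If
$\Psi$ is a diffeomorphism from $W$ to another cobordism, restricting to
$\Psi_-$ and $\Psi_+$ on the incoming and outgoing ends, then
$Z(f \circ \Psi^{-1}) \circ \Psi_- = \Psi_+ \circ Z(f)$.
\item \label{it:gen} It equals $d$ for the projection of $c_d$ to $I$, and $e_\Sp$
for the standard function on $W(\Sp)$.
\item \label{it:c} Its image $c(Z(f))$ is the class of $W$.
\end{enumerate}
\end{prop}

\begin{proof}
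\eqref{it:path} Consider first a smooth family of Morse functions \emph{with}
flow data. Near any given parameter value, apply Lemma~\ref{lem:deform} to each
slab of a fixed subdivision, taking the identity maps on $M$ and $M'$. The maps
on the intermediate levels cancel, so $Z$ is constant in the family.

Next, take two flow data for $f$, with charts $\kappa$ and $\kappa'$ at a
critical point. The germ $\gamma = \kappa^{-1} \circ \kappa'$ preserves $Q$. The
germs $\xi \mapsto \gamma(s\xi)/s$ also do, and they join $\gamma$ to its
derivative, which lies in $SO(k,l)$. This group is connected if $kl = 0$. Otherwise it has two
components, and $\iota$ lies in the one that does not contain the identity.
Replacing $\kappa'$ by $\kappa' \circ \iota$ changes neither the vector field
nor the diffeomorphism $d$, and replaces $\Sp_p$ by $\overline{\Sp}_p$. By (R5),
it does not change $Z$. So we may assume that the two charts at each critical
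point are joined by a path. The vector fields compatible with given charts form
a convex set. Hence, by a partition of unity, the two flow data are joined by a
path, and they give the same morphism.

Finally, by the Morse lemma with parameters, a path of Morse functions admits a
smooth family of flow data near each parameter value.

\eqref{it:nat} For the first claim, rescale the charts. For the second,
transport the flow datum by $\Psi$ and apply (R2) in each slab.

\eqref{it:gen} For $c_d$ this is the definition. On $W(\Sp)$, use the chart
$L$, extend $(-x,y)$ by a positive multiple of $\partial_t$, and take
$\eps = 1$. The resulting framed sphere is $\Sp$, and the diffeomorphism is the
identity.

\eqref{it:c} By \eqref{it:path}, we may perturb $f$ to have distinct critical
values. Cut $W$ into slabs without critical points and thin slabs
$V = f^{-1}([f(p) - 2\eps^2, f(p) + 2\eps^2])$. The flow identifies each of the
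former with $c_d$. For the latter, map $W(\Sp)$ to $V$ by
$\xi \mapsto \kappa_p(\eps\xi)$ on $L$, and by sending $(q,t)$ to the point of
height $f(p) + \eps^2 t$ on the trajectory of $q$. This diffeomorphism is the
identity on the bottom and $d$ on the top, so $V$ represents
$c_d \circ W(\Sp)$.
\end{proof}

\section{Births and deaths} \label{sec:births}

In this section we write points of $\R^m$ as
$(x,y,z) \in \R^k \times \R^{n-k} \times \R$, where $0 \le k \le n$, and put
\[
F_t(x,y,z) = |y|^2 - |x|^2 + z^3 + tz.
\]
A smooth path $f_t$ of functions on $W$ is \emph{generic} if $f_t$ is Morse
except at finitely many interior times, each of the following kind. After
reparameterizing $t$, possibly reversing its direction, the time is $t = 0$.
The function $f_0$ has distinct critical values and exactly one degenerate
critical point. Around this point there are charts $\psi_t \colon U \to W$,
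where $0 \in U \subset \R^m$, that depend smoothly on $t$ and satisfy
\begin{equation} \label{eqn:normal}
f_t \circ \psi_t = a(t) + F_t
\end{equation}
for small $|t|$ and some smooth function $a$. We call this a \emph{birth} or a
\emph{death of type $k$}, according to whether the critical points of indices
$k$ and $k+1$ appear or disappear in the original direction of time.

The next result is a classical consequence of Thom's transversality theorem and
Whitney's normal form; see \cite[Chapter~I]{Cerf} or \cite[Section~2]{GK}.

\begin{thm} \label{thm:generic}
Any two Morse functions $W \to I$ with distinct critical values are joined by a
generic path.
\end{thm}

We assume $n \ge 1$ until the last paragraph of this section. Reflecting one of
the coordinates of $(x,y)$, we may then suppose that $\psi_t$ preserves
orientation.

\subsection{The standard plug}

Fix a smooth function $\rho$ on $\R^m$ with compact support $K$ that equals $1$
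on the closed unit ball $B$. For $|s| \le \delta$, let
\[
P_s = F_s - (s + \delta) \rho z.
\]
As $F_0$ has no critical point in the compact set $K \setminus \Int B$, we can fix
$\delta \in (0,1/4]$ so small that no $P_s$ has one there, for any $k$. We have
$P_s = F_s$ outside $K$ and $P_s = F_{-\delta}$ on $B$, while
$P_{-\delta} = F_{-\delta}$ everywhere. So the only critical points of $P_s$ are
$p_\pm = (0,0,\pm\sqrt{\delta/3})$. They are non-degenerate, $p_+$ has index $k$ and
negative value, and $p_-$ has index $k+1$ and positive value.

The map $H(x,y,z) = (x,y,F_\delta(x,y,z))$ is an orientation preserving
diffeomorphism of $\R^m$. The \emph{plug of type $k$} is the Morse function
\[
\beta_k = P_\delta \circ H^{-1}.
\]
It equals the height function $z$ outside $H(K)$. Fix a cube $C = [-R,R]^m$ so
large that $H(K) \subset \Int C$ and $|\beta_k| \le R$ on $C$, for every $k$.

\begin{defn}
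A \emph{box} for a Morse function $f$ on $W$ is an orientation preserving
embedding $j \colon C \to \Int W$ such that $f \circ j = a + \lambda z$ for some
constants $a$ and $\lambda > 0$. We write $f[j,k]$ for the Morse function that
equals $(a + \lambda\beta_k) \circ j^{-1}$ on $j(C)$ and $f$ elsewhere.
\end{defn}

\begin{lem} \label{lem:birth}
Let $f_t$ be a generic path satisfying \eqref{eqn:normal}. For small $\tau > 0$,
there is a box $j$ for $f_\tau$, in the component of the degenerate point, such
that $f_{-\tau}$ is joined to $f_\tau[j,k]$ by a path of Morse functions.
\end{lem}

\begin{proof}
The scaling $\sigma(x,y,z) = (\nu^3 x, \nu^3 y, \nu^2 z)$ satisfies
$F_{\nu^4 s} \circ \sigma = \nu^6 F_s$. Take $\nu > 0$ so small that
$\sigma(H^{-1}(C)) \subset U$, and that \eqref{eqn:normal} holds for
$|t| \le \tau := \nu^4 \delta$, with no other degenerate time in this interval.
For $|s| \le \delta$, put $\chi_s = \psi_{\nu^4 s} \circ \sigma$. Then
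\[
f_{\nu^4 s} \circ \chi_s = a(\nu^4 s) + \nu^6 F_s \quad \text{on } H^{-1}(C).
\]
Let $g_s$ be obtained from $f_{\nu^4 s}$ by replacing $F_s$ with $P_s$ in this
formula. For small $\nu$, it still maps $\Int W$ into $(0,1)$. Each $g_s$ is Morse,
since $P_s$ is Morse and $f_{\nu^4 s}$ has no degenerate critical point outside
$\chi_s(K)$. Finally, $g_{-\delta} = f_{-\tau}$, and $g_\delta = f_\tau[j,k]$ for
the box $j = \chi_\delta \circ H^{-1}$.
\end{proof}

\begin{lem} \label{lem:move}
The morphism $Z(f[j,k])$ depends on $j$ only through the component of $W$
containing $j(C)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:Z}\eqref{it:path}, it suffices to join any two boxes in
the same component by a path of boxes. Consider a positively oriented coordinate
ball in which $f$ is the last coordinate, and a box $j$ whose center $q = j(0)$
lies in it. First shrink $j$ by precomposing with dilations. The boxes
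$\xi \mapsto q + (j(s\xi) - q)/s$ then join it to an affine box. The linear part
of an affine box is a matrix with positive determinant and last row
$(0,\dots,0,\lambda)$, where $\lambda > 0$. Such matrices form a connected set,
and a small affine box can be translated. So all boxes centered in the ball are
joined by paths. As $m \ge 2$, the regular interior points of a component of $W$
form a connected set, and the claim follows.
\end{proof}

Write $\pi \colon N \times I \to I$ for the projection. The next lemma is the
only place where (R4) is used.

\begin{lem} \label{lem:theta}
For every box $j$ for $\pi$, the morphism $Z(\pi[j,k])$ of $\cP_n$ is
represented by a diffeomorphism of $N$. In particular, it is invertible.
\end{lem}

\begin{proof}
In the coordinates $j \circ H$ on $B$, the function $\pi[j,k]$ is $F_{-\delta}$,
up to an affine map of the range. Choose a flow datum whose vector field on $B$
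is $(-x,y,\mu(z))$. Here $\mu$ has the sign of $3z^2 - \delta$, and
$\mu\,\partial_z = \pm\zeta\,\partial_\zeta$ near $z = \pm\sqrt{\delta/3}$, for
local Morse coordinates $\zeta$ of $z^3 - \delta z$.

Cut $N \times I$ along the level corresponding to $F_{-\delta} = 0$. Up to this level, the unstable disk
of $p_+$ and the stable disk of $p_-$ stay in $\Int B$, as $\delta \le 1/4$.
They meet the level in the spheres
\begin{gather*}
\{\, x = 0, \ 0 \le z \le \sqrt{\delta}, \ |y|^2 = \delta z - z^3 \,\}, \\
\{\, y = 0, \ -\sqrt{\delta} \le z \le 0, \ |x|^2 = z^3 - \delta z \,\},
\end{gather*}
whose only common point is the origin. Near the origin, $(x,y)$ are coordinates on
the level, and the spheres are $\{x = 0\}$ and $\{y = 0\}$. So they are
transverse.

Let $d_1 \circ e_{\Sp_1}$ and $d_2 \circ e_{\Sp_2}$ be the morphisms of the two
slabs, and put $\Sp' = d_1^{-1} \circ \Sp_2$. We have shown that $(\Sp_1,\Sp')$
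is a canceling pair. By (R2) and (R4),
\[
Z(\pi[j,k]) = d_2 \circ d_1^{\Sp'} \circ e_{\Sp'} \circ e_{\Sp_1}
= d_2 \circ d_1^{\Sp'} \circ \varphi. \qedhere
\]
\end{proof}

\subsection{Counting births}

\begin{prop} \label{prop:pseudo}
If $h$ is a diffeomorphism of $N$ with $c_h = \Id_N$ in $\Cob_n$, then
$h = \Id_N$ in $\cP_n$.
\end{prop}

\begin{proof}
Let $N_1, \dots, N_r$ be the components of $N$. Put
$\theta_{i,k} = Z(\pi[j,k])$ for a box $j$ in $N_i \times I$; this is well defined
by Lemma~\ref{lem:move}. For any Morse function $f$ on $N \times I$, and any box $j$
for $f$ in $N_i \times I$, we have
\begin{equation} \label{eqn:factor}
Z(f[j,k]) = Z(f) \circ \theta_{i,k}.
\end{equation}
Indeed, by Lemma~\ref{lem:move}, we may move $j$ into the interior of a slab
$f^{-1}([0,a])$ without critical points. The flow identifies this slab with
$(N \times I, a\pi)$, by the identity on the bottom and by a diffeomorphism $d$ on the
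top. By Proposition~\ref{prop:Z}\eqref{it:nat}, inserting the plug changes the
morphism of the slab from $d$ to $d \circ \theta_{i,k}$.

Inserting plugs into two disjoint boxes for $\pi$ gives the same function in
either order. So \eqref{eqn:factor} shows that the $\theta_{i,k}$ commute. They
are invertible by Lemma~\ref{lem:theta}.

The hypothesis provides a diffeomorphism $\Psi$ of $N \times I$ that is the
identity on the bottom and $h$ on the top. The function $g = \pi \circ \Psi^{-1}$
has no critical points. By Proposition~\ref{prop:Z}, we have $Z(\pi) = \Id_N$ and
$Z(g) = h$. Join $\pi$ to $g$ by a generic path, and let $b_{i,k}$ be the number
of births minus the number of deaths of type $k$ in $N_i \times I$. By
Proposition~\ref{prop:Z}\eqref{it:path}, Lemma~\ref{lem:birth}, and
\eqref{eqn:factor},
\[
h = \prod_{i,k} \theta_{i,k}^{\,b_{i,k}}.
\]
Along the path, the number of critical points of index $k$ in $N_i \times I$
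changes by $b_{i,k} + b_{i,k-1}$, where $b_{i,-1} = 0$. This number is zero at both
ends. By induction on $k$, every $b_{i,k}$ vanishes.
\end{proof}

\begin{prop} \label{prop:indep}
All Morse functions on a cobordism $W$ define the same morphism $Z(W)$ of $\cP_n$.
\end{prop}

\begin{proof}
For a box $j$ in a cylinder $N \times I$, the morphism $Z(\pi[j,k])$ is a
diffeomorphism $h$ by Lemma~\ref{lem:theta}, and $c_h = \Id_N$ by
Proposition~\ref{prop:Z}\eqref{it:c}. Hence $Z(\pi[j,k]) = \Id_N$ by
Proposition~\ref{prop:pseudo}.

Now let $j$ be a box for a Morse function $f$ on $W$. Shrink it towards one of
its interior points that lies on a regular level, until it lies inside a slab without
critical points. That slab is a cylinder, so the plug does not change its
morphism. Thus $Z(f[j,k]) = Z(f)$. By Lemma~\ref{lem:birth} and
Proposition~\ref{prop:Z}\eqref{it:path}, $Z$ takes the same value at the two ends of a generic
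path. A small perturbation of a Morse function makes its critical values
distinct, so Theorem~\ref{thm:generic} completes the proof.
\end{proof}

When $n = 0$, we allow boxes of either orientation. Then Lemmas~\ref{lem:birth}
and~\ref{lem:theta} hold as before, and Proposition~\ref{prop:pseudo} is trivial,
because $c_h = \Id_N$ forces $h$ to be the identity map. The proof of
Proposition~\ref{prop:indep} does not otherwise use Lemma~\ref{lem:move}, so it
applies in this case too.

\section{The presentation theorem and its variants} \label{sec:proof}

\subsection{The category $\Cob_n$}
We recall the first assertion of Theorem~\ref{thm:main}.

\begin{thm*}
The functor $c \colon \cP_n \to \Cob_n$ is an isomorphism of symmetric monoidal
categories.
\end{thm*}

\begin{proof}
By Propositions~\ref{prop:indep} and~\ref{prop:Z}\eqref{it:nat}, the morphism
$Z(W)$ depends only on the class of $W$ in $\Cob_n$. A composite $W' \circ W$
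carries a Morse function for which $W$ and $W'$ are slabs, so
$Z(W' \circ W) = Z(W') \circ Z(W)$. Proposition~\ref{prop:Z}\eqref{it:gen} now shows
that $Z$ is a functor and that $Z \circ c$ fixes every generator.
Proposition~\ref{prop:Z}\eqref{it:c} says that $c \circ Z = \Id$. Thus the
symmetric monoidal functor $c$ has inverse $Z$.
\end{proof}

\subsection{Non-empty, connected, and sutured manifolds}

A Morse function is \emph{indefinite} if it has no critical point of index $0$
or $m$. It is \emph{ordered} if critical points of smaller index have smaller
values. We use the following theorem of Gay and
Kirby~\cite[Theorems~1.3, 1.4, 4.2, and~4.5]{GK}, which goes back to
Kirby~\cite{Kirby}. When the ends have boundary, cobordisms are products along it,
and functions agree with the projection to $I$ near it.

\begin{thm} \label{thm:GK}
Let $W$ be a connected cobordism of dimension $m \ge 2$ between non-empty compact
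manifolds, possibly with boundary. Then $W$ has an ordered indefinite Morse
function. Any two indefinite Morse functions on $W$ with distinct critical values
are joined by a generic path that is indefinite at all Morse times. If $m \ge 3$ and the
two functions are ordered, then the path can also be chosen to be ordered at these times.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the variants]
For $n = 0$, both $\cP_0'$ and $\Cob_0'$ consist of diffeomorphisms only, so
assume $n \ge 1$. Let $\cO$ be the class of objects of the variant in question.
It is closed under surgeries of index $1, \dots, n-1$, since their attaching
spheres have codimension at least two and do not separate. In the sutured case,
we take all vector fields to be vertical near the product boundary.

Call a Morse function \emph{admissible} if it is indefinite, its regular levels
lie in $\cO$, and they still do after the values at its critical points are
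shifted independently by small amounts. This can be checked on each component of
$W$. Call a simple slab \emph{admissible} if it is indefinite and surgery on any subset of
its framed spheres yields a manifold in $\cO$. A thin slab around a critical value
of an admissible function is admissible, and admissibility of slabs survives cutting and small
deformations. So, if we use only admissible slabs, Section~\ref{sec:Z} applies to
admissible functions and paths of these, and involves only the generators and relations
of the variant.

The standard functions on the generators are admissible, and so are
concatenations of admissible functions. Along a path of indefinite functions,
births and deaths have type $1 \le k \le n-1$. Therefore Section~\ref{sec:births}
and the proof for $\Cob_n$ carry over, once we check the following three facts.

\smallskip
\emph{If $f$ is admissible and $1 \le k \le n-1$, then so is $f[j,k]$.}
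A regular level of $\beta_k$ in $C$ is, relative to its boundary, a disk or the result of a surgery of index $k$
on a disk. So a regular level of $f[j,k]$ is diffeomorphic to a regular level of
$f$, or to the result of such a surgery on one. The same holds after shifting
critical values.

\smallskip
\emph{In Lemma~\ref{lem:birth}, if $f_{-\tau}$ is admissible, then so is every $g_s$.}
The critical values of $f_0$ are distinct, so for small $\nu$ those of $g_s$
remain distinct for all $s$. Hence the diffeomorphism types of the regular
levels do not change with $s$.

\smallskip
\emph{Admissible functions exist, and any two are joined by a generic path that is
admissible at all Morse times.}
We may first perturb the two functions to have distinct critical values. We work on one component of
$W$ at a time; coincidences between critical values in different components are
harmless. For $\Cob_n'$, admissible means indefinite, and
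Theorem~\ref{thm:GK} applies directly.

In the other two cases $n \ge 2$, and every ordered indefinite function is
admissible. Indeed, each of its regular levels arises either from the incoming end by
surgeries of index at most $n-1$, or from the outgoing end by surgeries of index
one. By Theorem~\ref{thm:GK}, it remains to deform an admissible function into an
ordered one through admissible Morse functions. If two critical points are
consecutive and the upper one has smaller index, then their values can be
interchanged along a path of Morse functions
\cite[Theorems~4.1 and~4.4]{Milnor}. The only new level comes from the level
below both points by a surgery of the smaller index, which is at most $n-1$. So
it lies in $\cO$. Finitely many such interchanges order the function.
\end{proof}

\subsection{Constructing TQFTs}

\begin{proof}[Proof of Corollary~\ref{cor:TQFT}]
Data satisfying (R1)--(R5) are the same thing as a functor on $\cP_n$, so the
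first assertion follows from Theorem~\ref{thm:main}. The coherence axioms of a
symmetric monoidal functor involve only diffeomorphisms. The one further
requirement on $\Cob_n$ is that $\Phi$ be natural with respect to cobordisms. This can be
checked on generators, one variable at a time, and by symmetry in the first
variable only. For diffeomorphisms it is part of monoidality on $\Man_n$, and for
surgeries it is the stated identity. The same argument applies to the variants.
\end{proof}

\end{document}
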